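\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cT}{{\cal T}}

\begin{document}

\begin{center}
{\Large\bf Universal Soft Terms from Gaugino Condensation\\[4pt] in M-theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the soft terms in M-theory on $X\times S^1/Z_2$, where the
Calabi--Yau threefold $X$ has any number of K\"ahler moduli. The
superpotential comes from gaugino condensates and flux. We assume that the
class $\beta$ in the gauge kinetic functions is, up to sign, the square of a
K\"ahler class $J$. For the standard K\"ahler potential we prove, using the
Hodge index theorem, that every metastable Minkowski or de Sitter vacuum has
its K\"ahler class proportional to $J$, apart from the exactly flat no-scale
case. The dilaton and the K\"ahler moduli then give universal soft terms,
whatever the gauge bundles. For orbifolds, the condition previously assumed
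in order to get universal scalar masses follows from the equations of motion,
at any hidden sector coupling.
\end{abstract}

\section{Introduction}

M-theory on $S^1/Z_2$~\cite{HW} reconciles the unification scale with
Newton's constant, and it contains a hidden sector in which gauginos can
condense. Its soft terms were calculated in~\cite{early,Li} for the simplest
model, which has a dilaton $S$ and one K\"ahler modulus $T$.

With several K\"ahler moduli there is a flavour problem. The matter metric
depends on the shape of the Calabi--Yau manifold in a family dependent way,
and the condensate gives F-terms to the shape moduli. For the three moduli of
an orbifold, Li~\cite{Li} obtained universal scalar masses by assuming
\begin{equation}
\alpha_1(T_1+\bar T_1)=\alpha_2(T_2+\bar T_2)=\alpha_3(T_3+\bar T_3)~,
\label{Li}
\end{equation}
where the hidden gauge kinetic function is $S-\sum_i\alpha_iT_i$. For smooth
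manifolds, Lukas, Ovrut and Waldram~\cite{LOW} found that even dilaton
dominance is not universal in general, and they proposed choosing
$h^{1,1}=1$. More recent calculations of the soft terms from a condensate
take the K\"ahler class as an input~\cite{ADO}.

In this paper we show that the condensates themselves select the universal
point. Let $S\pm\beta_iT^i$ be the two gauge kinetic functions, and let
$\beta=\pm J^2$ for some K\"ahler class $J$. This is an open condition on
$\beta$. It holds, for example, for the standard embedding on the
three-family Tian--Yau manifold. We prove that every local minimum with
$V\ge0$, except the flat no-scale one, satisfies
\begin{equation}
T^i+\bar T^i\propto J^i~,\qquad F^i=\lambda\,(T^i+\bar T^i)~,\qquad
m_\perp^2=4|m_{3/2}-\lambda|^2+2V~,
\label{main}
\end{equation}
where $m_\perp$ is the common mass of the $h^{1,1}-1$ shape moduli. We call
such a point {\em aligned}. The result holds for any intersection numbers and
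any number of condensates. It follows that the metastable vacua on $X$, and
their soft terms, are exactly those of the simplest model.

The existence of aligned solutions is known. A supersymmetric one was found
for the heterotic string in~\cite{GKLM}. A superpotential depending on one
combination of moduli fixes all of them in $G_2$ and type IIB
models~\cite{AB,BBKR}. Universal F-terms and saxion masses near uplifted
supersymmetric solutions were derived in~\cite{CJ}. The equation
$J^2\propto\beta$ is also the five-dimensional attractor equation, whose
solution is unique~\cite{attr}. As far as we know, none of this work excludes
other SUSY breaking minima. Other stationary points with $V\geq0$ do exist,
and our main result is that each of them has a tachyon.

\section{Dilaton/Moduli SUSY Breaking with Many Moduli}

We set $M_{Pl}=1$ and $s=S+\bar S$. The K\"ahler class is
$t=(T^i+\bar T^i)\,\omega_i$, with $\omega_i$ a basis of
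$H^2(X,\mathbb R)$. Products of classes are cup products, and six-forms are
integrated over $X$. We take no five-branes in the bulk. The class
$\beta\neq0$ is a fixed positive multiple of $c_2(E)-c_2(X)/2$, where $E$ is
the observable bundle. We write
\begin{equation}
\cT=\beta_iT^i~,\qquad \tau=\cT+\bar\cT=\beta t~,\qquad x=\tau/s~.
\end{equation}
To first order in $x$, the gauge kinetic functions, the moduli K\"ahler
potential and the matter metric are~\cite{LOW,PCS}
\begin{gather}
f_O=S+\cT~,\qquad f_H=S-\cT~,\qquad
\hat K=-\ln s-\ln t^3+K_U(U,\bar U)~,\label{K}\\
\tilde K_{a\bar b}=\Big(\frac{3\,(t^2)_i}{t^3}+\frac{\beta_i}{s}\Big)
G^i_{a\bar b}~.\label{Z}
\end{gather}
Here $U$ denotes the complex structure moduli. The $G^i_{a\bar b}$ are
overlap integrals of the harmonic matter forms on the observable wall. They
may depend on the shape of $X$ in any way, but they do not change under a
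constant rescaling of its metric. We assume that the bundles are stable, that
the bundle moduli are fixed supersymmetrically, and that there are no
D-terms.

Flux and gaugino condensates on either wall give a superpotential
\begin{equation}
W=W(S,\cT,U)~,\label{W}
\end{equation}
and we allow any holomorphic function of this form. Membrane instantons
depend on other combinations of the $T^i$, and we assume that they are
negligible. For the standard embedding they give no superpotential to the
moduli~\cite{DSWW}.

We shall use the Hodge index theorem~\cite{Laz}. For a K\"ahler class
$\omega$, the form $\omega DD'$ on $H^2(X,\mathbb R)$ has signature
$(1,h^{1,1}-1)$. In particular, multiplication by $\omega$ is an isomorphism
$H^2\to H^4$. Moreover
\begin{gather}
\omega^2D=0\quad\Longrightarrow\quad \omega D^2\le0~,\label{H1}\\
\omega D'^2>0\quad\Longrightarrow\quad
(\omega D^2)(\omega D'^2)\le(\omega DD')^2~,\label{H2}
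\end{gather}
with equality only for $D=0$ and $D\propto D'$, respectively. For K\"ahler
classes $t$ and $J$ that are not proportional, Eq.~(\ref{H2}) gives
\begin{equation}
(Jt^2)^2>(J^2t)(t^3)~,\quad (J^2t)^2>(J^3)(Jt^2)~,\quad
(J^2t)^3>(J^3)^2\,t^3~.\label{KT}
\end{equation}
The first two inequalities imply the third. They also imply
$(Jt^2)(J^2t)>J^3\,t^3$, so $t^2\propto J^2$ only if $t\propto J$.

Suppose now that $\beta=\pm J^2$. With the axions absent from $W$ held fixed,
the aligned points $t\propto J$ form a complex surface with coordinates $S$
and $\cT$. There the shape is the same along the whole interval (see
Section~4), and
\begin{equation}
\hat K=-\ln s-3\ln|\tau|+K_U+{\rm const}~,\qquad
\tilde K_{a\bar b}=\Big(\frac3\tau+\frac1s\Big)\beta_iG^i_{a\bar b}~,
\label{simple}
\end{equation}
where the matrix $\beta_iG^i_{a\bar b}$ does not depend on $S$ or $\cT$.

The soft term formulae~\cite{soft} involve derivatives only in the direction
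of the F-terms. Let $F^S=\sigma s$, $F^i=\lambda t^i$ and $F^U=0$. This
direction is tangent to the surface, so the matrix drops out. The holomorphic
Yukawa couplings do not depend on $S$ or $T^i$. Hence all families have
\begin{align}
M_{1/2}&=\frac{\sigma+x\lambda}{1+x}~,\qquad
A=-\frac{(3-2x)\sigma+3x\lambda}{3+x}~,\nonumber\\
M_0^2&=|m_{3/2}|^2+V-|\sigma|^2-|\lambda|^2
+\frac{|3\sigma+x\lambda|^2}{(3+x)^2}~.\label{softterms}
\end{align}
For $V=0$, $\sigma=\sqrt3\,m_{3/2}\sin\theta$ and
$\lambda=m_{3/2}\cos\theta$, these are the soft terms of the simplest
model~\cite{early,Li}. They are reliable through first order in $x$.

It remains to say when $J$ exists. The derivative of the map $J\mapsto J^2$
is an isomorphism, so its image is an open cone; see~\cite{LX} for the
general theory. We give two classes of examples.

(I) Suppose that $\beta$ is positive on all nonzero nef classes, and that
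$t^3=0$ on the boundary of the nef cone. Then $t^3$ has an interior maximum
on the compact set of nef classes with $\beta t=1$. At the maximum
$t^2\propto\beta$. On the bicubic in $\mathbb P^2\times\mathbb P^2$, this
covers every bundle for which $\beta_1$ and $\beta_2$ have the same sign.

(II) For the standard embedding, $\beta\propto c_2(X)$. In terms of the
hyperplane classes $H_i$ one finds
\begin{center}
\begin{tabular}{ll}
$X$ & $c_2(X)$\\ \hline
$(3,3)$ in $\mathbb P^2\times\mathbb P^2$ & $4(H_1+H_2)^2$\\
$(2,4)$ in $\mathbb P^1\times\mathbb P^3$ & $\frac23(2H_1+3H_2)^2$\\
$(2,2,2,2)$ in $(\mathbb P^1)^4$ & $2(H_1+H_2+H_3+H_4)^2$\\
Tian--Yau & $\frac43(H_1+H_2)^2$
\end{tabular}
\end{center}
The last manifold is a divisor of class $H_1+H_2$ in a product of two cubic
surfaces, and $c_2=3H_1^2+3H_2^2+H_1H_2$. By the Lefschetz theorem, $H^2$ is
spanned by classes $D$ from the two surfaces. If $D$ has degree $n$, then
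$c_2D=12n$ and $(H_1+H_2)^2D=9n$, which proves the entry. The relation
descends to the three-family $Z_3$ quotient, which has $h^{1,1}=6$.

\section{Gaugino Condensation and the Shape Moduli}

Define $g\in H^2(X,\mathbb R)$, and two functions of $t$, by
\begin{equation}
tg=\beta~,\qquad R=\beta g=tg^2~,\qquad \rho=t^3R/\tau^2~.
\end{equation}
By Eq.~(\ref{H2}), $\rho\le1$, with equality only if $\beta\propto t^2$.

Let $H_{ij}=t\,\omega_i\omega_j$. The K\"ahler metric and its inverse are
\begin{equation}
\hat K_{ij}=-\frac{6H_{ij}}{t^3}+\frac{9(t^2)_i(t^2)_j}{(t^3)^2}~,\qquad
\hat K^{ij}=\frac12t^it^j-\frac{t^3}{6}(H^{-1})^{ij}~.
\end{equation}
With $m_{3/2}=e^{\hat K/2}\bar W$, we obtain
\begin{align}
F^i&=m_{3/2}\,t^i-e^{\hat K/2}\,\overline{W_\cT}
\Big(\frac\tau2t^i-\frac{t^3}{6}g^i\Big)~,\label{F}\\
V&=\frac{e^{K_U}}{s\,t^3}\Big(c-\frac16\tau^2|W_\cT|^2\rho\Big)~,\label{V}\\
c&=|sW_S-W|^2+\frac12\tau^2|W_\cT|^2
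-2\tau\,{\rm Re}(\bar WW_\cT)+\|D_UW\|^2~.\nonumber
\end{align}
For $W_\cT\ne0$, Eq.~(\ref{F}) shows that $F^i\propto t^i$ if and only if
$\beta\propto t^2$. So our condition on $\beta$ is necessary for the shape
moduli to have no F-terms. We now show that it is also sufficient.

Fix $S$, $\cT$ and $U$. The shape moduli then range over the slice
$\beta t=\tau$ of the K\"ahler cone, and $c$ is constant on it. If
$W_\cT=c=0$, then $V$ vanishes on the whole slice. This is the flat no-scale
case, and we exclude it.

\medskip\noindent
{\bf Theorem 1.} {\em Let $\beta=\pm J^2$ with $J$ K\"ahler. For any $W$ of
the form (\ref{W}), the following hold on each slice.

{\rm(I)} At every stationary point with $V\geq0$ other than the aligned one,
the Hessian of $V$ has a negative eigenvalue.

{\rm(II)} If $V\ge0$ at the aligned point, it is the only stationary point
and the absolute minimum. The F-terms and the shape masses there are given by
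Eq.~(\ref{main}).}

\medskip\noindent
{\em Proof of (I).} Since $\rho$ is even in $\beta$, we take $\beta=J^2$. If
$W_\cT=0$, then $V\propto1/t^3$, which is stationary only at
$t^2\propto\beta$. Otherwise $V$ is a positive constant times
\begin{equation}
P=\frac{\kappa-\rho}{t^3}=\frac{\kappa}{t^3}-\frac{R}{\tau^2}~,\qquad
\kappa=\frac{6c}{\tau^2|W_\cT|^2}~.
\end{equation}
Let $t$ be a stationary point that is not aligned and has $V\ge0$, that is,
$\kappa\ge\rho$. Rescaling $t$ and $J$ at fixed $\kappa$ only multiplies $P$
by a positive constant. We may therefore normalize so that
\begin{equation}
t^3=1~,\qquad J^2t=t^2g=1~,\qquad J^2g=tg^2=\rho~.
\end{equation}
Put $j=J^3=Jtg$ and $\nu=Jt^2$. Eq.~(\ref{KT}) gives $0<j<1<\nu$.

For a variation $h$, define $k$ by $tk=hg$. Expanding the inverse matrix in
$R=\beta H^{-1}\beta$ gives
\begin{equation}
R(t+\epsilon h)=R-\epsilon\,hg^2+\epsilon^2\,tk^2+O(\epsilon^3)~.\label{R}
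\end{equation}
Stationarity on the slice thus says that $g^2-3\kappa t^2$ is a multiple of
$\beta$. The product with $t$ fixes the multiple, and
\begin{equation}
g^2=3\kappa\,t^2+(\rho-3\kappa)\,J^2~.\label{stat}
\end{equation}

First we bound $\rho$ and $\kappa$. Eq.~(\ref{H2}) with $\omega=t$, $D=g$
and $D'=J$ gives $\rho\le j^2$. Equality would mean $g\propto J$, hence
$tJ\propto J^2$ and $t\propto J$. So $d=j^2-\rho>0$. The class
\begin{equation}
D=g+d\,t-j\,J
\end{equation}
satisfies $J^2D=\rho+d-j^2=0$. Eq.~(\ref{H1}) with $\omega=J$, followed by
Eq.~(\ref{stat}), gives
\begin{equation}
0\ge JD^2=Jg^2+2jd+\nu d^2-j(\rho+d)=3\kappa(\nu-j)+jd+\nu d^2~.
\end{equation}
Since $0<\nu-j<\nu$, this implies $-3\kappa>d^2$. Thus $\rho\le\kappa<0$, and
so $d>-\rho>0$. Therefore $\rho^2<d^2<-3\kappa\le-3\rho$, which gives
\begin{equation}
-3<\rho\le\kappa<0~.\label{window}
\end{equation}

Next we exhibit the tachyon. The direction $h=g-\rho t$ is tangent to the
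slice, because $\beta h=0$. It has $t^2h=1-\rho$ and $th^2=-\rho(1-\rho)$, so
\begin{equation}
\frac1{(t+\epsilon h)^3}=1-3(1-\rho)\,\epsilon
+3(1-\rho)(3-2\rho)\,\epsilon^2+O(\epsilon^3)~.
\end{equation}
By Eq.~(\ref{stat}), $hg=g^2-\rho\beta=3\kappa\,t(t-g)$. Hence
$k=3\kappa(t-g)$, and
\begin{equation}
hg^2=3\kappa(1-\rho)~,\qquad tk^2=-9\kappa^2(1-\rho)~.
\end{equation}
Combining these with Eq.~(\ref{R}), we find
\begin{equation}
P(t+\epsilon h)=P(t)+3\kappa\,(1-\rho)\,(3+3\kappa-2\rho)\,\epsilon^2
+O(\epsilon^3)~.
\end{equation}
By Eq.~(\ref{window}), $\kappa<0$, $1-\rho>0$ and
$3+3\kappa-2\rho\ge3+\rho>0$. The coefficient of $\epsilon^2$ is negative.
$\square$

\medskip\noindent
{\em Proof of (II).} The aligned point is the unique maximum of $\rho$. By
Eq.~(\ref{KT}), it is also the unique maximum of $t^3$ on the slice. If
$V\ge0$ there, Eq.~(\ref{V}) shows that $V$ is strictly larger everywhere
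else. For $W_\cT\neq0$ we have $\kappa\ge1$ in this case, so
Eq.~(\ref{window}) excludes any other stationary point. The case $W_\cT=0$
was treated above.

At the aligned point $g=\tau t/t^3$, and Eq.~(\ref{F}) becomes
\begin{equation}
F^i=\lambda t^i~,\qquad
\lambda=m_{3/2}-\tfrac13e^{\hat K/2}\,\tau\,\overline{W_\cT}~.
\end{equation}
Let $h$ be tangent to the slice, and put $a=-th^2/t^3>0$. To second order in
$h$, both $t^3$ and $R$ change by a simple factor: $1-3a$ for $t^3$, and
$1-a$ for $R$ by Eq.~(\ref{R}). So $\rho=1-4a$, and
\begin{equation}
\delta V=a\,\big(3V+6|m_{3/2}-\lambda|^2\big)~.
\end{equation}
The kinetic term is $\frac14\hat K_{ij}\partial h^i\partial h^j$, and
$\hat K_{ij}h^ih^j=6a$. The canonical real field $\chi$ along $h$ therefore
has $\chi^2=3a$. This gives the mass in Eq.~(\ref{main}) for every direction
$h$. There is no mixing with $S$, $\cT$ or $U$, because $h$ is orthogonal to
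$t$ and $\partial_hV$ vanishes at all aligned points. $\square$

\medskip
Theorem 1 determines the vacuum structure. By (I), a local minimum of the
full potential with $V\ge0$ is aligned, so it is a local minimum of the
simplest model (\ref{simple}). By (II), every such minimum of the simplest
model is a local minimum on $X$. The extra fields are $h^{1,1}-1$ shape moduli
of mass $m_\perp$ and $h^{1,1}-1$ massless axions. If $F^U=0$, the soft terms
are those of Eq.~(\ref{softterms}). These vacua exist for suitable $W$: the
simplest model has Minkowski minima when $0<\sin^2\theta<1/2$~\cite{GRS}.

The theorem also applies to the single condensate
$W\propto e^{-\gamma(S-\cT)}$ of~\cite{Li}, where $\gamma=8\pi^2/C_2(Q)$ for
the hidden group $Q$. At the aligned point,
\begin{equation}
\frac{V}{|m_{3/2}|^2}=1+2\gamma(s-\tau)
+\gamma^2\Big(s^2+\frac{\tau^2}3\Big)>0~,\qquad
\frac{\sigma}{\lambda}=\frac{1+\gamma s}{1-\gamma\tau/3}~.
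\end{equation}
This condensate does not stabilize $S$ and $\cT$. However, at each value of
these fields it stabilizes the shape at $J$. The goldstino angle found
in~\cite{Li} therefore holds on every $X$ with $\beta=\pm J^2$.

Two examples show the scope of the theorem.

(I) Stationary points that are not aligned do occur. On the bicubic,
\begin{equation}
\rho=\frac{3t_1t_2(t_1+t_2)
\big[2\beta_1\beta_2(t_1+t_2)-\beta_1^2t_1-\beta_2^2t_2\big]}
{(t_1^2+t_1t_2+t_2^2)(\beta_1t_1+\beta_2t_2)^2}~.
\end{equation}
For $\beta_1>2\beta_2>0$, this vanishes at both ends of the slice and is
negative near $t_2=0$. So it has a negative interior minimum. When $\kappa$
equals that minimum, there is a stationary point with $V=0$ that is not
aligned.

(II) The condition on $\beta$ cannot be dropped. Take the standard embedding
on the degree 18 hypersurface in $\mathbb P_{1,1,1,6,9}$~\cite{CFKM}. In
suitable coordinates $t^3=(y^3-z^3)/3$ and $c_2t=34y+2z$, and the K\"ahler
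cone is $0<z<y$. No $t^2$ is proportional to $c_2$. With $r=z/y$,
\begin{equation}
\rho=\frac{(1-r^3)(289-1/r)}{(17+r)^2}~,
\end{equation}
which has a positive maximum in $0<r<1$. When $\kappa$ equals that maximum,
the shape has a minimum with $V=0$ at which $F^i$ is not proportional to
$t^i$.

\section{Strongly Coupled Hidden Sector}

The couplings considered in~\cite{Li} reach $x\approx0.6$, where the
corrections to Eq.~(\ref{K}) matter. We now keep the warping to all orders in
five-dimensional supergravity, and we suppress $U$. We take $\beta=J^2$. For
the other sign, exchange the two walls in the discussion of the potential.

Let $w(\ell)$ be the Calabi--Yau volume along the interval. It runs from
$v=f_H+\bar f_H$ to $u=f_O+\bar f_O$. Let $b(\ell)$ be the K\"ahler class,
normalized by $b^3=1$, and let $Z=2\beta b>0$. The domain wall~\cite{LOSW}
and the K\"ahler potential~\cite{PCS} are given by
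\begin{gather}
\dot w=Z~,\qquad
\frac{d}{d\ell}\big(w^{1/3}b^2\big)=\frac23w^{-2/3}\beta~,\qquad
t=\int b\,d\ell~,\label{wall}\\
\hat K=-3\ln\Omega~,\qquad \Omega=\int w^{1/3}d\ell~.
\end{gather}
We consider solutions for which $b$ stays in the K\"ahler cone. They are the
extremals of $\int(v+2\beta t)^{1/3}(\dot t^{\,3})^{1/3}d\ell$. With $w$ as
the parameter, the integrand has a negative definite Hessian in the velocity,
by Eq.~(\ref{H1}). So the extremal is unique and depends smoothly on the
moduli. Varying its end points gives
\begin{equation}
d\Omega|_v=u^{1/3}\,b_O^2\,dt~,\qquad d\Omega|_u=v^{1/3}\,b_H^2\,dt~,
\label{HJ}
\end{equation}
where the subscripts $O$ and $H$ denote values on the two walls.

To find the potential we use three vectors in the space of $(s,t)$. The
vector $n_O$ has $\delta t=b_O$ and $\delta v=0$. The vector $n_H$ has
$\delta t=b_H$ and $\delta u=0$. The third is the Euler vector $e=(s,t)$.
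Primes will denote Hessians.

Since $\Omega$ is homogeneous of degree $4/3$, we have
$\hat K''(e,\cdot)=-d\hat K$ and $\hat K''(e,e)=4$. Since $b^2\delta b=0$,
Eq.~(\ref{HJ}) gives $d\Omega(n_O)=u^{1/3}$ and
$\Omega''(n_O,\cdot)=\frac13u^{-2/3}du$. The same holds for $n_H$ and $v$.
Using $\hat K''=-3\Omega''/\Omega+\frac13d\hat K\otimes d\hat K$, we get
\begin{equation}
du=\hat K''\big(u\,e-u^{2/3}\Omega\,n_O,\ \cdot\,\big)~,\qquad
dv=\hat K''\big(v\,e-v^{2/3}\Omega\,n_H,\ \cdot\,\big)~.\label{dual}
\end{equation}
Now $du(n_O)=Z_O$ and $dv(n_H)=-Z_H$. The inverse metric therefore has
\begin{equation}
\hat K^{uu}=u^2-u^{2/3}\Omega Z_O~,\qquad
\hat K^{vv}=v^2+v^{2/3}\Omega Z_H~,\qquad \hat K^{uv}=uv~.
\end{equation}
Writing $W_O=\partial W/\partial f_O$ and $W_H=\partial W/\partial f_H$, we
obtain
\begin{equation}
\Omega^3V=|uW_O+vW_H-W|^2+v^{2/3}\,\Omega Z_H\,|W_H|^2
-u^{2/3}\,\Omega Z_O\,|W_O|^2~.\label{Vwarp}
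\end{equation}

\medskip\noindent
{\bf Theorem 2.} {\em Fix $f_O$ and $f_H$, and suppose that $W$, $W_O$ and
$W_H$ are not all zero.

{\rm(I)} If $V\ge0$ for the aligned solution $b\propto J$, then this solution
is the unique absolute minimum over the shape moduli.

{\rm(II)} For $t^3=t_1t_2t_3$ with all $\beta_i>0$, every stationary point
with $V\ge0$ is aligned.}

\medskip\noindent
{\em Proof of (I).} Eq.~(\ref{wall}) gives $6w\,b\dot b=2\beta-Zb^2$. We
multiply by $\dot b$ and use $b^2\dot b=0$ and Eq.~(\ref{H1}):
\begin{equation}
\dot Z=6w\,b\,\dot b^2\le0~.
\end{equation}
This is the usual monotonicity of an attractor flow~\cite{attr}. Equality at
one point forces $b\propto J$ there, and hence everywhere, by uniqueness for
the differential equation. Also $Z\ge Z_*=2(J^3)^{2/3}$ by Eq.~(\ref{KT}).
The quantity
\begin{equation}
I=\int w^{1/3}Z\,d\ell=\tfrac34\big(u^{4/3}-v^{4/3}\big)
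\end{equation}
does not depend on the shape, and
\begin{equation}
\Omega Z_O\le I\le\Omega Z_H~,\qquad \Omega\le I/Z_*~.
\end{equation}
These are equalities for the aligned solution, and they are strict for any
other. So the aligned solution minimizes the right side of Eq.~(\ref{Vwarp})
and maximizes $\Omega$. The claim follows. $\square$

\medskip\noindent
{\em Proof of (II).} Here $(b^2)_i=1/(3b_i)$. Eq.~(\ref{wall}) integrates to
\begin{equation}
\frac{w^{1/3}}{3b_i}=\beta_i(q+q_i)~,
\end{equation}
where the $q_i$ are constants and $q$ increases with $w$. Put
$a_i=1/(q+q_i)>0$. Then $w\propto1/(a_1a_2a_3)$ and
$Z=\frac23w^{1/3}\sum a_i$, so
\begin{equation}
\psi\equiv\frac{d\ln Z}{d\ln w}=\frac13-\frac{\sum a_i^2}{(\sum a_i)^2}~,
\qquad
\frac{d\psi}{dq}=2\,\frac{\sum a_i\sum a_i^3-(\sum a_i^2)^2}{(\sum a_i)^3}~.
\end{equation}
If the solution is not aligned, the $a_i$ are not all equal. The
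Cauchy--Schwarz inequality then shows that $\psi$ is negative and increasing.

If $b(w)$ solves Eq.~(\ref{wall}), so does $b(\mu w)$ for $\mu$ near 1. This
is a variation of the shape at fixed $u$ and $v$. Along it,
\begin{equation}
\Omega=\int_v^u\frac{w^{1/3}dw}{Z(\mu w)}~,\quad
\Omega Z_H=\int_v^u\frac{Z(\mu v)}{Z(\mu w)}w^{1/3}dw~,\quad
\Omega Z_O=\int_v^u\frac{Z(\mu u)}{Z(\mu w)}w^{1/3}dw~.
\end{equation}
By the properties of $\psi$, the $\mu$-derivatives of these three quantities
are positive, negative and positive, respectively. Eq.~(\ref{Vwarp}) then
gives $dV/d\mu<0$ whenever $V\ge0$. $\square$

\medskip
Part (II) shows that Eq.~(\ref{Li}) follows from the equations of motion for
all $0<x<1$. It needs the three $\alpha_i$ to be nonzero and of one sign,
without which Eq.~(\ref{Li}) cannot hold. For general intersection numbers,
we have excluded other local minima only for the K\"ahler potential
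(\ref{K}). At arbitrary $x$ we have the weaker statement (I).

Universality also survives the warping. By Eq.~(\ref{dual}), the F-term
vector is a combination of $e$, $n_O$ and $n_H$. At an aligned point all
three are tangent to the aligned surface. Matter enters through
$t^i\to t^i-G^i_{a\bar b}C^a\bar C^{\bar b}$ at fixed $v$~\cite{PCS}. So
Eq.~(\ref{HJ}) gives
\begin{equation}
e^{-\hat K/3}\tilde K_{a\bar b}=3u^{1/3}(b_O^2)_i\,G^i_{a\bar b}~,
\end{equation}
which on that surface is $u^{1/3}$ times a constant matrix. This is the
matter metric of the one-modulus model of~\cite{PCS}. The soft terms on $X$
are therefore the ones of that model,
\begin{equation}
A=-M_{1/2}~,\qquad M_0^2=\tfrac13|M_{1/2}|^2+\tfrac23V~,\qquad
M_{1/2}=F^{f_O}/u~.
\end{equation}
They agree with Eq.~(\ref{softterms}) through first order in $x$. The
massless scalar point of~\cite{Li} comes from using Eq.~(\ref{softterms})
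beyond that order, and it does not survive.

To summarize, when $\beta=\pm J^2$ the condensates fix the shape of $X$ at
the class where the dilaton and the K\"ahler moduli give universal soft
terms. Universality then needs neither $h^{1,1}=1$, nor a tuning of the
moduli, nor small scalar masses. As in~\cite{Li,LOW}, we have neglected loops
and massive Calabi--Yau modes, which can correct it. Bulk five-branes and
membrane instantons are not covered, and it would be interesting to include
them.

\end{document}
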